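\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\limp}{\multimap}
\newcommand{\bang}{{!}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\qbit}{\kw{qbit}}
\newcommand{\bit}{\kw{bit}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\lst}{\kw{list}\,}
\newcommand{\Env}{\kw{Env}}
\newcommand{\letin}[2]{\kw{let}\ #1\ \kw{in}\ #2}
\newcommand{\rec}{\kw{rec}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\run}{\mathrm{run}}
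\newcommand{\rd}{\mathrm{rd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tok}{\mathrm{Tok}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Lam}{\mathsf{Lam}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Seq}{\mathsf{Let}}
\newcommand{\clo}{\mathsf{clo}}
\newcommand{\frm}{\mathsf{frm}}
\DeclareMathOperator{\tr}{tr}

\title{Inequational Full Abstraction and Universality for Higher-Order
Quantum Computation via Geometry of Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasuo and Hoshino used Geometry of Interaction to obtain an adequate model of a
quantum $\lambda$-calculus in which the components of a pair are never
entangled. Later models of other kinds allow entanglement and are fully
abstract for program equivalence. We give a single-token model of the calculus
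with entanglement, the $\bang$ modality, recursion and recursive types, in both
its linear and affine forms, that is fully abstract for the contextual
\emph{preorder}. It is also \emph{universal}: its effective elements are exactly
the denotations of Clifford+$T$ programs. The key condition on a token machine
is naturality in the data owned by its environment. As in the game models of
PCF, the order is obtained by testing. We show that it has no effective
presentation: by a reduction from $\mathrm{MIP}^*=\mathrm{RE}$, the contextual
preorder is not recursively enumerable, even for finitary terms of one fixed
type.
\end{abstract}

\section{Introduction}

\subsection{Denotational Semantics of Quantum $\lambda$-Calculi}

The quantum $\lambda$-calculus of Selinger and Valiron~\cite{SV09} combines
quantum data with classical higher-order control. Hasuo and
Hoshino~\cite{HH} modelled a variant of it, called Hoq, by Girard's
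\emph{Geometry of Interaction (GoI)}~\cite{Gir89,AHS02}. In their model a
program routes a token, and the token carries a quantum state. Their main
theorem is adequacy for closed terms of type $\bit$. A limitation is that the
tensor of the type system cannot hold entangled data; in particular, two
functions cannot share a Bell pair.

Adequate models without this limitation were found by Pagani, Selinger and
Valiron~\cite{PSV14} using matrices of completely positive maps, by Dal Lago,
Faggian, Valiron and Yoshimizu~\cite{DFVY17} using GoI with many synchronized
tokens, and by Clairambault, de~Visme and Winskel~\cite{CVW19} using concurrent
games. Multi-token machines have recently been applied to
compilation~\cite{CDHP26}. The strongest semantic results we know of are those
of Clairambault and de~Visme~\cite{CV20}, who proved that the matrix model and
a quotient of the game model are fully abstract, and of Tsukada and
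Asada~\cite{TA24}, who obtained full abstraction with recursive types.

\subsection{Approximation and Definability}

These two theorems are \emph{equational}: terms have equal denotations exactly
when they are contextually equivalent. Their proofs follow that for
probabilistic PCF~\cite{EPT18}. Matrix entries are recovered as coefficients of
power series, and the question of which elements are definable is bypassed.

The method does not capture the contextual preorder $M\lesssim N$, which says
that every context halts at least as often with $N$ as with $M$. For instance,
with $w:\bang(1\limp1)$ we have $w\,{*}\lesssim{*}$. The matrix of the first
term is supported on one use of $w$ and that of the second on no use, so they
are incomparable entrywise. The same failure is noted in~\cite{EPT18}.

One would like a quantum counterpart of the theorem of Abramsky, Jagadeesan and
Malacaria for PCF~\cite{AJM00} (see also~\cite{HO00}): a class of interactive
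behaviours, defined without reference to terms, which determines the preorder
and whose effective members are precisely the programs. One would also like to
know whether the resulting order can be presented effectively.

\subsection{Contributions}

We construct such a class, whose members we call \emph{realizers}, and answer
the second question negatively. Realizers are composed by the execution formula
and are preordered by testing against other realizers.

\begin{theorem}\label{thm:main}
Consider the linear or the affine quantum $\lambda$-calculus, with any set of
first-order primitives that includes Clifford+$T$.
\begin{enumerate}
\item \emph{(Adequacy)} At ground types, the realizer $\sem M$ performs the
same quantum operation as the term $M$.
\item \emph{(Inequational full abstraction)} At all types, $M\lesssim N$ if and
only if $\sem M\sqsubseteq\sem N$. The model also gives the exact supremum, over
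contexts, of the difference of halting probabilities.
\item \emph{(Universality)} A realizer is equivalent to the denotation of a
Clifford+$T$ term if and only if it is equivalent to an effective realizer.
\item \emph{(No effective presentation)} There is a fixed type at which
$\lesssim$ is not recursively enumerable on finitary Clifford+$T$ terms.
\end{enumerate}
\end{theorem}

Item~1 extends the result of~\cite{HH} to the entangled tensor while keeping a
single token. Items~2--4 are, as far as we know, new for any model of the
calculus. ``Effective'' means that the Kraus operators can be enumerated and
have entries in $\mathbb{Q}(e^{i\pi/4})$. Definability in item~3 is exact.

Several ingredients are borrowed. Tokens that carry closures come from
Sch\"opp's account of GoI as defunctionalization~\cite{Sch14,Sch15}. Uniformity
as a condition on history-free strategies is due to Abramsky and
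Jagadeesan~\cite{AJ94}, and rules given as natural transformations into a free
monad to Turi and Plotkin~\cite{TP97}. We exclude control operators by using
continuations linearly~\cite{BORT02}, and we evaluate open terms as in
normal-form bisimulation~\cite{Las05}. The testing order, and the proof of
universality by an interpreter, follow the plan of~\cite{AJM00}.

\subsection{Organization of the Paper}

After preliminaries in \S\ref{sec:prelim}, we present the language in
\S\ref{sec:lang}, the model in \S\ref{sec:model} and the interpretation in
\S\ref{sec:interp}. Adequacy is proved in \S\ref{sec:adeq}, definability in
\S\ref{sec:def}, full abstraction and universality in \S\ref{sec:fa}, and
undecidability in \S\ref{sec:undec}. A lemma on exact synthesis is proved in
Appendix~\ref{app:synth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Operations}

We refer to~\cite{NC00} for quantum computation, and use Selinger's category of
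superoperators~\cite{Sel04} with infinite coproducts allowed.

\begin{definition}[The category $\Q$]
An object is a set $X$ with a function $n:X\to\mathbb N$; the point $x$ stands
for a register of $n(x)$ qubits. An arrow $f:X\to Y$ is a matrix of completely
positive maps $f_{x,y}$, from $n(x)$ qubits to $n(y)$ qubits, such that
$\sum_y\tr f_{x,y}(\rho)\le\tr\rho$ for every $x$ and every $\rho\ge0$.
Composition is matrix multiplication.
\end{definition}

Coproducts are disjoint unions. The tensor $X\otimes Y$ is $X\times Y$ with
$n(x,y)=n(x)+n(y)$; it has a unit $1$ and distributes over coproducts. The
object $\qbit$ has one point and one qubit. A \emph{set} is an object with
$n=0$, and functions between sets are arrows. We write $f\le g$ if each
$g_{x,y}-f_{x,y}$ is completely positive. Increasing chains have suprema, which
composition and tensor preserve. The objects of $\Q$ are splittings of
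idempotents in the Kleisli category used in~\cite{HH}.

\subsection{The Execution Formula}

If $f:Z\to Y+Z$ has components $f_Y$ and $f_Z$, put
\[
 \Ex(f)=\sum_{j\ge0}f_Y\circ f_Z^{\,j}\ :\ Z\to Y .
\]
This is the least solution of $g=[\id,g]\circ f$, obtained by iteration from
$0$. It sums over all finite paths of a token that circulates in $Z$ until it
leaves through $Y$.

\section{The Language}\label{sec:lang}

\subsection{Syntax}

\begin{definition}[Types and terms]
\begin{align*}
A,B&::=1\mid\qbit\mid A\otimes B\mid A+B\mid A\limp B\mid\bang(A\limp B)
 \mid\alpha\mid\mu\alpha.A\\
V,W&::=x\mid *\mid\tup{V,W}\mid\kw{inl}\,V\mid\kw{inr}\,V\mid\kw{fold}\,V
 \mid\lambda x.M\mid\rec f\,x.M\\
M,N&::=V\mid\letin{x=M}{N}\mid V\,W\mid o\,V
 \mid\kw{case}\ V\ \kw{of}\ (\pi_i\mapsto M_i)_i
\end{align*}
This is the \emph{linear} calculus. The \emph{affine} calculus has in addition
the term $\kw{drop}\,V:1$, for $V$ of any type.
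\end{definition}

Types of terms are closed. A \emph{function type} is $A\limp B$ or
$\bang(A\limp B)$; the latter, and variables of that type, are \emph{reusable}.
We put $\bit=1+1$, $\lst A=\mu\alpha.1+A\otimes\alpha$ and $\nat=\lst1$.
Both $\lambda x.M$ and $\rec f\,x.M$ are called \emph{abstractions}. The patterns
$(\pi_i)$ of a $\kw{case}$ are $(*)$, $(\tup{x,y})$,
$(\kw{inl}\,x,\kw{inr}\,y)$ or $(\kw{fold}\,x)$, according to the type of $V$.

A type is \emph{ground} if it contains no function type. It then determines an
object of $\Q$, whose points are its values with distinct qubit variables at
the leaves, up to renaming. A \emph{primitive} $o:A\to B$ is an arrow of $\Q$
between ground types. A \emph{$\Sigma$-term} takes its primitives from a set
$\Sigma$. We always assume that $\Sigma$ contains
\[
 \Sigma_0=\{\kw{new}:1\to\qbit,\ \kw{meas}:\qbit\to\bit,\ H,\ T,\ \mathrm{CNOT}\}.
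\]

In the typing rules, $\bang\Delta$ consists of reusable variables, and
$\Gamma+\Delta$ is the union of two contexts that have the same reusable
variables and share no others. The letter $p$ stands for $A\limp B$ or
$\bang(A\limp B)$, and $\Pi_i$ for the variables of $\pi_i$.
\begin{gather*}
\frac{}{\bang\Delta,x:A\vdash x:A}\qquad
\frac{}{\bang\Delta\vdash *:1}\qquad
\frac{\Gamma\vdash V:A\quad\Delta\vdash W:B}{\Gamma+\Delta\vdash\tup{V,W}:A\otimes B}\qquad
\frac{\Gamma\vdash V:p\quad\Delta\vdash W:A}{\Gamma+\Delta\vdash V\,W:B}\\[1ex]
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\limp B}\qquad
\frac{\bang\Delta,f:\bang(A\limp B),x:A\vdash M:B}
     {\bang\Delta\vdash\rec f\,x.M:\bang(A\limp B)}\\[1ex]
\frac{\Gamma\vdash M:A\quad\Delta,x:A\vdash N:B}{\Gamma+\Delta\vdash\letin{x=M}{N}:B}\qquad
\frac{\Gamma\vdash V:A\quad(\Delta,\Pi_i\vdash M_i:B)_i}
     {\Gamma+\Delta\vdash\kw{case}\ V\ \kw{of}\ (\pi_i\mapsto M_i)_i:B}
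\end{gather*}
The remaining constructors are unary and leave the context unchanged. Terms
carry enough type labels to make derivations unique. Nested patterns, and terms
in value positions, are abbreviations expanded with $\kw{case}$ and $\kw{let}$.

\subsection{Operational Semantics}

We need to evaluate terms that mention unknown functions and an unknown
continuation.

\begin{definition}[Ports, address systems]
There is a \emph{call port} $p$ for each function type $p$, and a \emph{return
port} $\neg A$ for each type $A$. An \emph{address system} $X$ assigns to each
port $p$ an object $X_p$ of $\Q$, which is a set if $p$ is a reusable type.
\end{definition}

An \emph{atom} over $X$ at a reusable port $p$ is an element of $X_p$, used as a
constant of type $p$. An atom at any other port $p$ is a linear variable
labelled with a point $a\in X_p$; it owns $n(a)$ qubits. A term is \emph{over
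$X$} if its free variables are qubit variables or atoms. \emph{Stacks} are given
by $K::=k\mid(x.N)K$, where $k$ is an atom at a return port. The stack $(x.N)K$
has type $\neg A$ if $x:A$, $N:B$ and $K:\neg B$.

A \emph{configuration} is a pair $(M,K)$ over $X$ with $M:A$ and $K:\neg A$,
typed linearly as a whole. Configurations up to renaming form an object
$\Conf(X)$ of $\Q$. The register of a configuration consists of its qubit
variables and the qubits owned by its atoms, in order of first occurrence.

\begin{definition}[Evaluation]
The configurations $(V,k)$ and $(z\,V,K)$, with $k,z$ atoms, are \emph{stopped}.
All others are \emph{running}, and exactly one rule applies to each:
\begin{align*}
(\letin{x=M}{N},K)&\to(M,(x.N)K), & (V,(x.N)K)&\to(N[V/x],K),\\
((\lambda x.M)V,K)&\to(M[V/x],K), & (L\,V,K)&\to(M[L/f,V/x],K),\\
(o\,V,K)&\to(W,K), & (\kw{drop}\,V,K)&\to(*,K),
\end{align*}
where $L=\rec f\,x.M$, together with the rule that selects and instantiates a
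branch of $\kw{case}$. The rule for $o$ has a branch for each $W$, on which
$o_{V,W}$ is applied to the qubits of $V$. The rule for $\kw{drop}$ traces out
the qubits of $V$. Other qubits follow their names.

The arrow $\run_n:\Conf(X)\to\Conf(X)$ is the sum over all paths that end in a
stopped configuration after at most $n$ steps, and $\run=\sup_n\run_n$.
\end{definition}

For closed $M:1$, let $\Pr(M)$ be the entry of $\run$ from $(M,k)$ to $(*,k)$,
where $k$ owns no qubit. For $\Sigma$-terms $\Gamma\vdash M,N:B$ put
\[
 \delta_\Sigma(M,N)=\sup_C\bigl(\Pr(C[M])-\Pr(C[N])\bigr).
\]
Here $C$ ranges over $\Sigma$-terms with one hole in term position that turn
terms $\Gamma\vdash -:B$ into closed terms of type $1$. A context may ignore its
hole, so $\delta_\Sigma\ge0$. We write $M\lesssim N$ if $\delta_\Sigma(M,N)=0$.

A \emph{substitution} $h$ from $Y$ to $X$ assigns to each $y\in Y_p$ a value or
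stack over $X$ of type $p$, whose register is identified with that of $y$.
Replacing atoms gives an arrow $h^\sharp:\Conf(Y)\to\Conf(X)$.

\begin{lemma}[Substitution]\label{lem:subst}
We have $\run\circ h^\sharp=\run\circ h^\sharp\circ\run$ and
$\run_n\circ h^\sharp\le\run_n\circ h^\sharp\circ\run$. On running
configurations, moreover,
$\run_{n+1}\circ h^\sharp\le\run_n\circ h^\sharp\circ\run$.
\end{lemma}
\begin{proof}
The image of a running configuration is running, and $h^\sharp$ commutes with
its step. Hence, if $r_j$ is the part of $\run$ that takes exactly $j$ steps,
\[
 \run_n\circ h^\sharp=\sum_{j\le n}\run_{n-j}\circ h^\sharp\circ r_j .
\]
All claims follow, the last because $r_0=0$ on running configurations.
\end{proof}

\subsection{Design Choices}

The syntax is fine-grain call-by-value~\cite{LPT03}. Promotion is $\kw{rec}$
with $f$ unused, and dereliction is $\lambda x.f\,x$. With all unitaries as
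primitives, and with $\bang A$ read as $\bang(1\limp A)$, the linear calculus is
a presentation of Quantum FPC~\cite{TA24}. If $\mu$ is allowed only in list
types, it is a presentation of the calculus of~\cite{PSV14,CV20}. Our proofs
introduce no recursive types other than lists, so they apply to that
restriction too.

Hoq is affine. Its type of $n$ qubits becomes $\qbit^{\otimes n}$ here, and its
operation for merging registers becomes reassociation. We do not adopt its
subtyping or its reduction rules; our evaluation is the usual one with a global
quantum state.

\section{Uniform Token Machines}\label{sec:model}

A token will carry functions and continuations in the form of addresses. Each
party decides how its own addresses are represented, and must work for every
representation chosen by the other party.

\subsection{Polynomials and Uniform Maps}

Address systems form a category $\Ad$. A morphism is a family of arrows
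$X_p\to Y_p$ that are functions at reusable ports. For the affine calculus we
require all of them to preserve the trace. This is the only difference between
the two models.

\begin{definition}[Polynomial, uniform map]
A \emph{monomial} is a functor $\Ad\to\Q$ of the form
$s(X)=\qbit^{\otimes n}\otimes X_{p_1}\otimes\dots\otimes X_{p_m}$. It has $n$
\emph{explicit qubits} and $m$ \emph{slots}. A \emph{polynomial} is a countable
coproduct of monomials. A \emph{uniform map} is a natural transformation between
polynomials.
\end{definition}

Each type $A$ gives a polynomial $A(X)$. We read $1$, $\qbit$, $\otimes$ and $+$
in $\Q$, put $p(X)=X_p$ for a function type $p$, and take finite unfoldings for
$\mu$. Thus the points of $A(X)$ are the abstraction-free values of type $A$
over $X$. A typing context is identified with the tensor of its types.

A \emph{wiring} $w$ from a monomial $s'$ to a monomial $s$ is a port-preserving
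map from the slots of $s'$ to those of $s$. On non-reusable slots it must be
bijective in the linear case and injective in the affine case. It induces a
uniform map $w^*$ that fills each slot $i$ with the contents of slot $w(i)$ and
discards the rest.

\begin{lemma}[Uniformity]\label{lem:unif}
The uniform maps $t:P\to P'$ are exactly those whose restriction to each
monomial $s$ of $P$ has the form
\[
 \sum_{(s',w)}c_{s,s',w}\otimes w^* .
\]
Here $s'$ ranges over the monomials of $P'$ and $w$ over the wirings from $s'$
to $s$. The \emph{coefficients} $c_{s,s',w}$ are completely positive maps
between the explicit qubits, and satisfy
$\sum_{(s',w)}\tr c_{s,s',w}(\rho)\le\tr\rho$.
\end{lemma}
\begin{proof}
Such sums are natural. Conversely, let $t$ be natural and fix $s$. Let $G_p$ be
the set of slots of $s$ at port $p$, and let $g$ be the point of $s(G)$ in which
each slot holds its own name. A point of $P'(G)$ is a pair $(s',w)$, where $w$
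is an \emph{arbitrary} port-preserving map of slots. Let $c_{s,s',w}$ be the
entry of $t_G$ from $g$ to that point.

Given $X$, choose for each slot $j$ a trace-one state $\rho_j:1\to X_{p_j}$,
which is an element if $p_j$ is reusable. These states form a morphism $G\to X$.
Naturality gives, for each state $\rho$ of the explicit qubits,
\begin{equation}\label{eq:yoneda}
 t_X\Bigl(\rho\otimes\bigotimes_j\rho_j\Bigr)
 =\sum_{(s',w)}c_{s,s',w}(\rho)\otimes\bigotimes_i\rho_{w(i)} .
\end{equation}

Suppose that $w$ hits a non-reusable slot $j$ exactly $d\ge2$ times. Let $X$ be
$G$ with a second copy $j'$ of $j$. Take $\rho_j=uj+(1-u)j'$ for $u\in[0,1]$,
and let the other slots hold their names. Consider the point obtained from
$(s',w)$ by changing one occurrence of $j$ to $j'$. The right side
of~\eqref{eq:yoneda} has the component $u^{d-1}(1-u)\,c_{s,s',w}(\rho)$ there.
The left side is affine in $u$, so $c_{s,s',w}=0$.

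In the linear case we may also take $X=G$ and $\rho_j=0$. The left side
vanishes, so $c_{s,s',w}=0$ whenever $w$ misses $j$.

Thus only wirings contribute. By~\eqref{eq:yoneda}, $t_X$ and the asserted sum
agree on product states. Product states span the matrix algebra of each
register, so the two linear maps are equal.
\end{proof}

We call $(s',w)$ an \emph{outcome} of $s$. The lemma shows that a uniform map
cannot measure or clone a foreign quantum address, nor place two routings of
addresses in superposition.

\subsection{Realizers}

The \emph{messages} at a port are given by $m_{\neg A}(X)=A(X)$, and by
$m_p(X)=A(X)\otimes X_{\neg B}$ if $p$ is $A\limp B$ or $\bang(A\limp B)$.
A \emph{token} is a destination together with a message:
\[
 \Tok(X,Y)=\coprod_p X_p\otimes m_p(Y).
\]
We write $(z;a,k)$ for a call token and $(k;a)$ for a return token.

\begin{definition}[Realizer]
An \emph{address polynomial} is a family $F=(F_p)$ of polynomials, involving
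finitely many ports in all, such that a monomial of $F_p$ has
\begin{itemize}
\item no explicit qubits and only reusable slots, if $p$ is reusable;
\item no return slot, if $p$ is any other call port;
\item exactly one return slot, if $p$ is a return port.
\end{itemize}
It is an endofunctor of $\Ad$. A \emph{realizer} $\sigma:A\to B$ is an address
polynomial $F$ with a uniform map
\[
 t\ :\ m_{A\limp B}(X)+\Tok(FX,X)\longrightarrow\Tok(X,\,X+FX).
\]
The restriction of $t$ to the first summand is its \emph{entry}.
\end{definition}

Here $X$ stands for the addresses of the environment and $FX$ for those of the
realizer. The realizer has no memory. Whatever it needs later must be packed
into the addresses it hands out, so the single token carries the whole quantum
state. Each input monomial and each output monomial has exactly one return slot.

\begin{example}
Let $p=1\limp\bit$. Take $F_p=\qbit$, with $F$ empty at other ports. The entry
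prepares a Bell pair $q_1,q_2$ and sends $(*,k)$ to $(k;\tup{q_1,q_2})$. The
token $(q;*,k)$ is sent to $(k;b)$, where $b$ is the result of measuring $q$.
This realizer $1\to p\otimes p$ is a pair of entangled functions.
\end{example}

If $A$ and $B$ are ground, an entry monomial has a single slot $k$, which must
be the destination of the output. By Lemma~\ref{lem:unif} the entry is then
$(a,k)\mapsto(k;u(a))$ for an arrow $u:A\to B$ of $\Q$. We write
$\pr(\sigma)=u$. For $A=B=1$ this is a number in $[0,1]$.

\subsection{Execution}

For an address polynomial $H$, let $H^*X=X+HH^*X$ be the least solution, whose
monomials are finite trees of monomials of $H$. Then $H^+=HH^*$ is an address
polynomial, since substitution preserves the three conditions above.

A \emph{net} $(H,t):A\to B$ is defined like a realizer, except that the codomain
of $t$ is $\Tok(H^*X,H^*X)$. A net may therefore send a token to itself. Put
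$Y=H^*X$. The instance $t_Y$, followed by the grafting of trees $H^*Y\to Y$, is
an arrow
\[
 \bar t\ :\ m_{A\limp B}(Y)+\Tok(HY,Y)\longrightarrow
 \Tok(Y,Y)=\Tok(X,Y)+\Tok(HY,Y).
\]

\begin{definition}[Execution of a net]\label{def:exec}
Let $g=[\id,\Ex(\bar t|_{\Tok(HY,Y)})]:\Tok(Y,Y)\to\Tok(X,Y)$. The
\emph{execution} of $(H,t)$ is the realizer $(H^+,\,g\circ\bar t\circ\iota)$,
where $\iota$ is the inclusion of $m_{A\limp B}(X)+\Tok(H^+X,X)$ into the domain
of $\bar t$.
\end{definition}

This map is uniform because it is a sum of composites of uniform maps.

\subsection{Combinators and the Order}

Let $\sigma$ and $\tau$ have address polynomials $F$ and $G$. In each
construction below, tokens addressed to $F$ or $G$ are handled by $\sigma$ or
$\tau$ as before. We describe only the new transitions.

\begin{enumerate}
\item For uniform $u:A(X)\to B(X)$, the realizer $\Ret(u)$ has no addresses and
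has entry $(a,k)\mapsto(k;u(a))$. For $\sigma:B\to C$, the realizer $\sigma u$
applies $u$ before the entry of $\sigma$.
\item $\App:p\otimes A\to B$ has no addresses and has entry
$(\tup{z,a},k)\mapsto(z;a,k)$.
\item For $\sigma:A_1\to B$ and $\tau:A_2\to B$, the realizer
$[\sigma,\tau]:A_1+A_2\to B$ has addresses $F+G$ and uses the appropriate entry.
\item For $\sigma:\Gamma\otimes A\to B$, the realizer
$\Lam\,\sigma:\Gamma\to(A\limp B)$ adds to $F$ a summand $\Gamma(X)$ at port
$A\limp B$, with points written $\clo\,\gamma$. Its entry is
$(\gamma,k)\mapsto(k;\clo\,\gamma)$. On $(\clo\,\gamma;a,k)$ it applies the
entry of $\sigma$ to $(\tup{\gamma,a},k)$.
\item Let $p=\bang(A\limp B)$, let $\Gamma$ be reusable, and let
$\sigma:\Gamma\otimes p\otimes A\to B$. Form a net as in item~4, with
$\clo\,\gamma$ at port $p$, which on $(\clo\,\gamma;a,k)$ applies the entry of
$\sigma$ to $(\tup{\gamma,\clo\,\gamma,a},k)$. Its execution is
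$\Rec\,\sigma:\Gamma\to p$.
\item Let $\sigma:\Gamma\to A$ and $\tau:\Delta\otimes A\to B$. Form a net by
adding to $F+G$ a summand $\Delta(X)\otimes X_{\neg B}$ at port $\neg A$, with
points written $\frm(d,k)$. On the entry token $(\tup{\gamma,d},k)$ it applies
the entry of $\sigma$ to $(\gamma,\frm(d,k))$. On $(\frm(d,k);a)$ it applies the
entry of $\tau$ to $(\tup{d,a},k)$. Its execution is
$\Seq(\sigma,\tau):\Gamma\otimes\Delta\to B$.
\end{enumerate}
In items~5 and~6 the entries of $\sigma$ and $\tau$ are instantiated at $H^*X$,
where $H$ is the new address polynomial, and their outputs are regarded as
tokens over $H^*X$.

\begin{definition}[Tests and the order]
For $\sigma:A\to B$, let $\sigma^\flat:1\to\bang(A\limp B)$ be $\Rec(\sigma u)$,
where $u$ discards the recursive argument. A \emph{test} is any realizer
$\theta:\bang(A\limp B)\to1$. Put
\[
 \tup{\theta\mid\sigma}=\pr(\Seq(\sigma^\flat,\theta)),\qquad
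 \delta(\sigma,\tau)=\sup_\theta\bigl(\tup{\theta\mid\sigma}-\tup{\theta\mid\tau}\bigr).
\]
The zero test shows that $\delta\ge0$. We write $\sigma\sqsubseteq\tau$ if
$\delta(\sigma,\tau)=0$, and $\simeq$ for the associated equivalence. The
elements of the model are the $\simeq$-classes.
\end{definition}

\section{Interpretation}\label{sec:interp}

We define $\sem M:\Gamma\to B$ for $\Gamma\vdash M:B$ by induction on the size
of $M$. An abstraction-free value $\Gamma\vdash V:A$ gives a uniform map
$|V|:\Gamma(X)\to A(X)$ by substitution. A primitive is a uniform map between
constant polynomials. In the affine case so is the discarding map
$\kw{drop}:A(X)\to1$. For abstraction-free $V$ and $W$, put
\begin{align*}
\sem V&=\Ret(|V|), & \sem{o\,V}&=\Ret(o\circ|V|),\\
\sem{\kw{drop}\,V}&=\Ret(\kw{drop}\circ|V|), & \sem{V\,W}&=\App\,|\tup{V,W}|,\\
\sem{\lambda x.M}&=\Lam\,\sem M, & \sem{\rec f\,x.M}&=\Rec\,\sem M,\\
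\sem{\letin{x=M}{N}}&=\Seq(\sem M,\sem N)\,u, &
\sem{\kw{case}\ V\ \kw{of}\ (\pi_i\mapsto M_i)_i}&=[\sem{M_i}]_i\,v .
\end{align*}
Here $u$ splits the context, copying its reusable part. The uniform map $v$
matches $V$ against the patterns and produces the context of the selected
branch.

In every remaining case, $M$ is not itself an abstraction, but one of its value
operands contains an abstraction. Let $L$ be the leftmost outermost one, and let
$M'$ have a fresh variable $z$ in its place. Both $L$ and $M'$ are smaller than
$M$, and we interpret $M$ by the clause for $\letin{z=L}{M'}$.

\section{Adequacy}\label{sec:adeq}

We relate realizers to terms by reading addresses as closures. The same relation
will be used for definability.

A \emph{reading} $\varphi$ of an address polynomial $F$ assigns to each monomial
$s$ of $F_p$ an expression $\varphi(s)$ of type $p$, typed in the context formed
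by the explicit qubits and the slots of $s$. It must be an abstraction if $p$ is
a call port, and a stack other than an atom if $p$ is a return port.

A reading gives substitutions from $X+FX$ to $X$ and, recursively, from $F^*X$
to $X$. Fix also a term $\Gamma\vdash M:B$. Regard the tokens $(z;a,k)$ and
$(k;a)$, and the entry token $(\gamma,k)$, as the configurations
\[
 (z\,a,k),\qquad(a,k),\qquad(M[\gamma],k).
\]
Applying the substitution turns any of them into a configuration over $X$. We
denote these arrows into $\Conf(X)$ by $\rd$. A token addressed to $X$ is read
as a stopped configuration. A token addressed to a monomial of $F$ is read as a
running one.

\begin{definition}[Realization]
A realizer $(F,t):\Gamma\to B$ \emph{realizes} $M$ if there is a reading for
which $\rd\circ t_X=\run\circ\rd$ for every $X$.
\end{definition}

\begin{lemma}[Execution]\label{lem:exec}
Let $(H,t)$ be a net, equipped with a reading and a term $M$. Suppose that, for
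every $X$ and with $Y=H^*X$,
\begin{enumerate}
\item[(i)] $\run\circ\rd\circ\bar t=\run\circ\rd$ on the domain of $\bar t$;
\item[(ii)] $\run_{n+1}\circ\rd\le\run_n\circ\rd\circ\bar t$ on $\Tok(HY,Y)$,
for all $n$.
\end{enumerate}
Then the execution of $(H,t)$ realizes $M$.
\end{lemma}
\begin{proof}
With $g$ as in Definition~\ref{def:exec}, the arrow $\rd\circ g$ is the least
$f:\Tok(Y,Y)\to\Conf(X)$ such that $f=\rd$ on $\Tok(X,Y)$ and $f=f\circ\bar t$
on $\Tok(HY,Y)$. By~(i), $\run\circ\rd$ is such an $f$. Hence
$\rd\circ g\le\run\circ\rd$.

For the converse we show $\run_n\circ\rd\le\rd\circ g$ by induction on $n$. On
$\Tok(X,Y)$ both sides are $\rd$. On $\Tok(HY,Y)$ we have $\run_0\circ\rd=0$,
and (ii) gives
\[
 \run_{n+1}\circ\rd\le\run_n\circ\rd\circ\bar t
 \le\rd\circ g\circ\bar t=\rd\circ g .
\]
So $\rd\circ g=\run\circ\rd$. Using (i) again,
$\rd\circ g\circ\bar t\circ\iota=\run\circ\rd\circ\iota$. This is the required
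equation, for the reading of $H^+$ by nested substitution.
\end{proof}

\begin{lemma}[Closure]\label{lem:closure}
If $\sigma$ realizes $M$ and $\tau$ realizes $N$, then $\Lam\,\sigma$,
$\Rec\,\sigma$ and $\Seq(\sigma,\tau)$ realize $\lambda x.M$, $\rec f\,x.M$ and
$\letin{x=M}{N}$ respectively, whenever the types match.
\end{lemma}
\begin{proof}
Keep the given readings. Read $\clo\,\gamma$ as the relevant abstraction with
$\gamma$ substituted, and $\frm(d,k)$ as $(x.N[d])k$.

For $\Lam\,\sigma$, the entry token and its image have the same stopped reading.
The reading of $(\clo\,\gamma;a,k)$ steps to the reading of the token passed to
the entry of $\sigma$. So the equation follows from that for $\sigma$.

For the two nets we check Lemma~\ref{lem:exec}. Let $h$ be the substitution from
$Y=H^*X$ to $X$, and let $\rd_Y$ denote the reading for $\sigma$ over $Y$, so
that $\rd=h^\sharp\circ\rd_Y$. Write $\bar t_\sigma$ for the transition of
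$\sigma$ at $Y$, with its output regarded as a token over $Y$. Since $\sigma$
realizes $M$,
\[
 \rd\circ\bar t_\sigma=h^\sharp\circ\run\circ\rd_Y .
\]
By Lemma~\ref{lem:subst}, (i) and (ii) hold on the tokens addressed to $\sigma$,
which $\rd_Y$ reads as running configurations. On the entry tokens of $\sigma$
the same lemma gives
\begin{equation}\label{eq:entry}
 \run\circ\rd=\run\circ\rd\circ\bar t_\sigma,\qquad
 \run_n\circ\rd\le\run_n\circ\rd\circ\bar t_\sigma .
\end{equation}
The same holds for $\tau$.

Three new transitions pass a token to an entry: those on $(\clo\,\gamma;a,k)$,
on $(\frm(d,k);a)$, and on the entry token of $\Seq$. In each case one
deterministic step leads from the reading of the given token to the reading of
the token passed on. The step is the unfolding of $\kw{rec}$, the popping of a
frame, and the pushing of a frame, respectively. Together with~\eqref{eq:entry}
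this gives (i) and (ii). Finally, the entry of the net for $\Rec$ preserves the
reading, so it satisfies~(i).
\end{proof}

\begin{theorem}[Adequacy]\label{thm:adeq}
For every term, $\sem M$ realizes $M$. If $\Gamma$ and $B$ are ground and
$\sigma$ realizes $\Gamma\vdash M:B$, then $\pr(\sigma)_{\gamma,W}$ is the entry
of $\run$ from $(M[\gamma],k)$ to $(W,k)$, where $k$ owns no qubit. In
particular $\pr(\sigma)=\Pr(M)$ for closed $M:1$.
\end{theorem}
\begin{proof}
The first claim is by induction along \S\ref{sec:interp}. The clauses with
$\Ret$ and $\App$ hold by the rules of evaluation. Precomposition with $|V|$
corresponds to substituting $V$ in the realized term. Realization depends on $M$
only through the runs of $(M[\gamma],k)$, so it is unaffected by initial
deterministic steps. This covers $\kw{case}$, whose first step selects the same
branch as $v$, and the replacement of $M$ by $\letin{z=L}{M'}$. The other
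clauses follow from Lemma~\ref{lem:closure}. The second claim is the equation
$\rd\circ t=\run\circ\rd$ on entry tokens.
\end{proof}

\section{Definability}\label{sec:def}

\subsection{Effective Realizers}

Let $\sigma=(F,t)$ be a realizer, and number the monomials of $F$ injectively.
The \emph{code} of such a monomial records its number, its port, its number of
explicit qubits and the ports of its slots. Input monomials and outcomes are
finite objects built from types, these codes and wirings. We code all of them
by natural numbers in a fixed computable way.

Put $\kw{Reg}=\nat\otimes\lst\qbit$. The coefficients of $t$ form one arrow
$c_\sigma:\kw{Reg}\to\kw{Reg}$. On the code and the explicit qubits of $s$, it
applies $c_{s,s',w}$ and returns the code of $(s',w)$ with the resulting qubits.
It is zero on other inputs. Put $\KK=\mathbb Q(e^{i\pi/4})$.

\begin{definition}[Effectivity]
An arrow $c:\kw{Reg}\to\kw{Reg}$ is \emph{effective} if there is a computable
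sequence $(x_j,y_j,E_j)_{j\in\mathbb N}$, with each $E_j$ a matrix over $\KK$,
such that
\[
 c_{x,y}(\rho)=\sum_{j\,:\,(x_j,y_j)=(x,y)}E_j\rho E_j^\dagger .
\]
A realizer $\sigma$ is \emph{effective} if, for some numbering, the codes of its
address monomials are recursively enumerable and $c_\sigma$ is effective.
\end{definition}

\begin{lemma}\label{lem:eff}
If $M$ is a $\Sigma_0$-term, then $\sem M$ is effective.
\end{lemma}
\begin{proof}
The primitives in $\Sigma_0$ and the partial trace have Kraus operators over
$\KK$. Each combinator preserves effectivity. Indeed, finite trees of monomials
can be enumerated. The Kraus operators of a composite are products of given
ones, tensored with identities and with the permutations and partial traces
prescribed by the wirings. The execution formula enumerates such products over
all finite paths.
\end{proof}

A term \emph{computes} an arrow between ground types if that arrow is its
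input--output behaviour, as in Theorem~\ref{thm:adeq}.

\begin{lemma}[Exact synthesis]\label{lem:synth}
Every effective arrow $\kw{Reg}\to\kw{Reg}$ is computed by a $\Sigma_0$-term.
\end{lemma}

The proof is in Appendix~\ref{app:synth}.

\subsection{An Interpreter for Realizers}

\begin{proposition}[Definability]\label{prop:def}
If $c_\sigma$ is computed by a $\Sigma$-term, then $\sigma$ realizes a
$\Sigma$-term.
\end{proposition}
\begin{proof}
Let $\sigma=(F,t):A\to B$. Close $A$, $B$ and the types of the ports involved in
$F$ under immediate components and unfolding of $\mu$. The resulting set
$\mathcal T$ is finite. By Lemma~\ref{lem:unif}, all ports in inputs and
outcomes come from $\mathcal T$. Put
\[
 \Env=\nat\otimes\lst\qbit\otimes
 \bigotimes_{p\in\mathcal T\text{ a function type}}\lst p .
\]
For an address monomial or input monomial $s$, let $e_s:\Env$ be the value that
lists its code, its explicit qubits and its call slots. The return slot is
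omitted, since it will be the current stack. Let $e_0$ consist of a reserved
code for the entry and empty lists.

\emph{Programming conventions.} With $\kw{rec}$ we can compute partial recursive
functions on $\nat$, copy and discard numbers and lists of reusable functions,
and permute or split arbitrary lists. Impossible branches pass all their
variables to a diverging function, so they are well typed. A finite simultaneous
recursion is coded by one $\kw{rec}$ that returns a tuple of reusable functions.
A call to a member first fetches it with $\kw{let}$ and then applies it, and so
leaves no frame on the stack.

\emph{Auxiliary functions.} For $D\in\mathcal T$ define
$\kw{merge}_D:\Env\otimes D\limp\Env$ by recursion on the value of type $D$. It
records the shape of that value in the code and moves its leaves to the lists.
Thus it turns $\tup{e_r,a}$ into $e_s$, where $s$ is the input monomial formed
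by the address monomial $r$ and the argument $a$; likewise for $e_0$.

We also need $\kw{freeze}:\Env\limp\bang(1\limp\Env)$. On a record without
qubits or non-reusable functions, it returns a thunk that reproduces the record.
On a list of reusable functions it is defined by
\begin{align*}
 \kw{nil}&\mapsto\rec f\,{*}.\,\kw{nil},\\
 z::l&\mapsto\letin{g=\kw{freeze}\ l}{\rec f\,{*}.\,\letin{l'=g\,{*}}{z::l'}} .
\end{align*}
Numbers and tuples are treated in the same way, and the other lists are checked
to be empty.

\emph{The interpreter.} We define simultaneously $\kw{mk}_p:\Env\limp p$ and
$\kw{res}_{D,C}:\Env\otimes D\limp C$ for types in $\mathcal T$:
\begin{align*}
 \kw{mk}_{D\limp C}\ e&=\lambda y.\,\kw{res}_{D,C}\tup{e,y},\\
 \kw{mk}_{\bang(D\limp C)}\ e&=\letin{g=\kw{freeze}\ e}
   {\rec f\,y.\,\letin{e'=g\,{*}}{\kw{res}_{D,C}\tup{e',y}}} .
\end{align*}
The function $\kw{res}_{D,C}$ proceeds as follows.
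\begin{enumerate}
\item Apply $\kw{merge}_D$ to obtain a record $e_s$, and keep a copy of its code.
\item Apply the term for $c_\sigma$ to the code and the qubits. This gives the
code of an outcome $(s',w)$ and a new list of qubits.
\item Distribute the listed functions according to $w$, copying or discarding
reusable ones. In the affine case, $\kw{drop}$ the unused ones. By recursion on
the shape recorded in $s'$, assemble the data value $W$ of the output message. A
function leaf from $X$ is filled with the corresponding listed function. A leaf
that is a monomial $r'$ of $F_p$ is filled with the value of
$\kw{mk}_p\,e_{r'}$.
\item If the destination is the return slot, finish with $W$. If it is a
function $z$ and the return address is the return slot, finish with the tail
call $z\,W$. If the return address is a monomial $r'$ of $F_{\neg D'}$, assemble
$e_{r'}$ and finish with $\letin{y=z\,W}{\kw{res}_{D',C}\tup{e_{r'},y}}$.
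\end{enumerate}
Only finitely many types occur, so the choice between them is a finite
$\kw{case}$ on the code. The last step has type $C$ because $w$ identifies the
return slots of $s'$ and $s$, and the latter has port $\neg C$. The conditions
on wirings ensure that no non-reusable function is needed twice, and that in the
linear case none is left over. The conditions on $F$ ensure that $\kw{freeze}$
succeeds and that no closure needs the return slot.

\emph{The reading.} For a monomial $r$ at a call port $p$, let $\varphi(r)$ be
the abstraction to which $\kw{mk}_p\,e_r$ deterministically evaluates. For $r$
at port $\neg D$ with return slot $k:\neg C$, let
$\varphi(r)=(y.\,\kw{res}_{D,C}\tup{e_r,y})k$. Let $M$ be
$x:A\vdash\kw{res}_{A,B}\tup{e_0,x}:B$.

The reading of any input token, of monomial $s$, evaluates deterministically to
a call of $\kw{res}$ on the stack $k$. Step~1 produces $e_s$. Step~2 applies
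$c_{s,s',w}$ on the branch $(s',w)$. The remaining steps are deterministic, act
on the atoms as $w^*$, and stop at the reading of the output token of monomial
$s'$. No atom is called earlier. By Lemma~\ref{lem:unif} we obtain
$\run\circ\rd=\rd\circ t$.
\end{proof}

\section{Full Abstraction and Universality}\label{sec:fa}

A test need not be effective, and it may be visited unboundedly often. The next
lemma shows that finite tests suffice.

\begin{lemma}[Finite tests]\label{lem:finite}
Let $\sigma,\tau:A\to B$, let $\theta$ be a test, and let $\varepsilon>0$. There
is a test $\theta'$, described by finitely many Kraus operators over
$\mathbb Q(i)$, such that
$|\tup{\theta\mid\sigma}-\tup{\theta'\mid\sigma}|<\varepsilon$ and
$|\tup{\theta\mid\tau}-\tup{\theta'\mid\tau}|<\varepsilon$.
\end{lemma}
\begin{proof}
We keep the address polynomial of $\theta$ and change its coefficients, as
Lemma~\ref{lem:unif} allows. Enumerate them. Let $\theta_m$ have the first $m$
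multiplied by $\lambda=1-1/m$, and the others zero.

By the execution formula, $\tup{\theta\mid\sigma}$ is a sum of non-negative
weights of finite paths. Passing to $\theta_m$ multiplies each weight by a
factor in $[0,1]$ that tends to $1$. Thus
$\tup{\theta_m\mid\sigma}\to\tup{\theta\mid\sigma}$, and likewise for $\tau$.
Fix $m$ so that both errors are below $\varepsilon/2$.

Now approximate the Kraus operators of $\theta_m$ over $\mathbb Q(i)$. Since
$\lambda<1$, close approximations still satisfy the trace condition. Choose
$\theta'$ so that the diamond-norm errors of all coefficients sum to at most
$\eta<\varepsilon/(2m)$.

Let $q_j$ be the acceptance probability when the first $j$ visits of the token
to the test use $\theta_m$, the later visits use $\theta'$, and at most $n$
visits are allowed. The token makes visit $j+1$ with probability at most
$\lambda^j$. Hence $|q_{j+1}-q_j|\le\eta\lambda^j$, and
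$|q_n-q_0|\le\eta m<\varepsilon/2$. Let $n\to\infty$. The estimate holds for
both $\sigma$ and $\tau$.
\end{proof}

\begin{theorem}[Full abstraction]\label{thm:fa}
If $\sigma$ and $\tau$ realize the $\Sigma$-terms $\Gamma\vdash M,N:B$, then
\[
 \delta(\sigma,\tau)=\delta_\Sigma(M,N).
\]
In particular, $M\lesssim N$ if and only if $\sem M\sqsubseteq\sem N$.
\end{theorem}
\begin{proof}
Let $\vec x$ be the variables of $\Gamma$, and put
$M^\flat=\rec f\,\tup{\vec x}.M$ with $f$ fresh. By Lemma~\ref{lem:closure} and
Theorem~\ref{thm:adeq}, if a test $\theta$ realizes
$z:\bang(\Gamma\limp B)\vdash P:1$, then
\begin{equation}\label{eq:test}
 \tup{\theta\mid\sigma}=\Pr(\letin{z=M^\flat}{P}),\qquad
 \tup{\theta\mid\tau}=\Pr(\letin{z=N^\flat}{P}).
\end{equation}

Given a context $C$, take $P=C[z\tup{\vec x}]$ and $\theta=\sem P$. The programs
$C[M^\flat\tup{\vec x}]$ and $C[M]$ evaluate in the same way, except for finitely
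many deterministic steps each time an instance of the hole is reached. Their
halting paths correspond and have equal weights. Thus
$\tup{\theta\mid\sigma}=\Pr(C[M])$, and similarly for $N$. This proves
$\delta(\sigma,\tau)\ge\delta_\Sigma(M,N)$.

Conversely, given $\theta$ and $\varepsilon$, take $\theta'$ from
Lemma~\ref{lem:finite}. The arrow $c_{\theta'}$ is effective. By
Lemma~\ref{lem:synth} and Proposition~\ref{prop:def}, $\theta'$ realizes a
$\Sigma_0$-term $P$. Applying~\eqref{eq:test} to the context
$\letin{z=[-]^\flat}{P}$ gives
\[
 \tup{\theta\mid\sigma}-\tup{\theta\mid\tau}\le\delta_\Sigma(M,N)+2\varepsilon .
 \qedhere
\]
\end{proof}

The left side of the theorem does not mention $\Sigma$. Hence no additional
first-order primitive, computable or not, changes the preorder between existing
terms.

\begin{corollary}[Compositionality]
The operations that interpret the term constructors are monotone for
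$\sqsubseteq$ on all realizers. They are therefore well defined on the model.
\end{corollary}
\begin{proof}
Given finitely many realizers, add their arrows $c_\sigma$ to $\Sigma$. By
Proposition~\ref{prop:def} they realize terms. As shown in \S\ref{sec:adeq}, the
operations then realize the corresponding compound terms. The relation
$\lesssim$ is preserved by contexts, so Theorem~\ref{thm:fa} gives monotonicity.
\end{proof}

\begin{corollary}[Universality]
An element of the model is the denotation of a $\Sigma_0$-term if and only if it
contains an effective realizer. Every element is the denotation of a term with
one additional first-order primitive.
\end{corollary}
\begin{proof}
``Only if'' is Lemma~\ref{lem:eff}. An effective $\sigma$ realizes a
$\Sigma_0$-term $M$, by Lemma~\ref{lem:synth} and Proposition~\ref{prop:def}. An
arbitrary $\sigma$ realizes a term $M$ over $\Sigma_0\cup\{c_\sigma\}$. In either
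case $\sem M$ also realizes $M$, so $\sigma\simeq\sem M$ by
Theorem~\ref{thm:fa}.
\end{proof}

\section{Undecidability of the Order}\label{sec:undec}

Call a $\Sigma_0$-term \emph{finitary} if it uses no recursive type and makes no
recursive call outside the term $\Omega=(\rec f\,x.f\,x)\,{*}:1$. Finitary PCF
has an undecidable preorder by Loader's theorem~\cite{Loa01}. There, however,
each single type has finitely many inequivalent terms and a decidable preorder.
In the quantum calculus one type suffices. Put
\[
 S=\bang(1\limp\bit),\qquad
 U=\bang\bigl(1\limp(S\limp S)\otimes(S\limp S)\bigr).
\]

A \emph{nonlocal game} consists of finite sets of questions and answers, a
distribution $\nu$ on pairs of questions, and a predicate
$D(x,y,a,b)\in\{0,1\}$. Its \emph{entangled value} is the supremum of
\[
 \sum_{x,y,a,b}\nu(x,y)\,D(x,y,a,b)\,\tr\bigl(\rho\,(A^x_a\otimes B^y_b)\bigr)
\]
over finite-dimensional bipartite states $\rho$ and POVMs $(A^x_a)_a$ and
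$(B^y_b)_b$. We use the theorem of Ji, Natarajan, Vidick, Wright and
Yuen~\cite{JNVWY}: from a Turing machine $e$ one can compute a nonlocal game
whose entangled value is $1$ if $e$ halts, and at most $1/2$ otherwise.

\begin{theorem}[Undecidability]
Fix $\varepsilon=2^{-r}$ with $r\ge2$. There are finitary terms
$w:U\vdash M_e,N:1$, with $M_e$ computable from $e$, such that for every
$\Sigma$
\[
 \delta_\Sigma(M_e,N)=0\ \text{ if $e$ does not halt},\qquad
 \delta_\Sigma(M_e,N)\ge1-2\varepsilon\ \text{ if $e$ halts}.
\]
Consequently $\lesssim$ is not recursively enumerable on these terms.
\end{theorem}
\begin{proof}
\emph{The terms.} Take the game for $e$. Enlarge its question and answer sets to
$\{0,\dots,n-1\}$, with $n$ a power of two. New questions are never asked and new
answers lose. Replace $\nu$ by a dyadic distribution within total variation
distance $0.01$. Fair coins are obtained from $\kw{new}$, $H$ and $\kw{meas}$.

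To keep the type fixed, we transmit a number as the bias of a coin. For $j<n$,
let $\kw{coin}_j:S$ return true with probability $j/n$. Let $\kw{dec}$ call its
argument of type $S$ exactly $100n^2$ times, and return an index $j<n$ for which
$j/n$ is nearest to the observed frequency. By Chebyshev's inequality,
$\kw{dec}\ \kw{coin}_j$ returns $j$ with probability at least $0.99$.

A \emph{round} calls $w\,{*}$ to obtain $\tup{f,g}$ and samples questions
$(x,y)$. It computes
\[
 a=\kw{dec}(f\ \kw{coin}_x),\qquad b=\kw{dec}(g\ \kw{coin}_y),
\]
and is won if $D(x,y,a,b)=1$. The term $M_e$ plays $R=7/\varepsilon$ rounds. It
returns $*$ if more than $0.7R$ are won, and runs $\Omega$ otherwise. The term
$N$ ignores $w$ and halts with probability $\varepsilon$. All loops have fixed
lengths and can be unrolled, so both terms are finitary.

A closed value $W:U$ holds no qubits. Hence the rounds of $M_e[W/w]$ are
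independent and identically distributed.

\emph{If $e$ halts.} Take a finite-dimensional strategy that wins with
probability at least $0.99$. Approximate its state and its measurements by
Clifford+$T$ circuits, with total error at most $0.01$. Let $W$ prepare the
state and return two closures, each holding one player's qubits. Each closure
decodes its question, measures, and returns the coin for its answer.

A round then always terminates. Allowing for the change of $\nu$ and for four
decodings, it is won with probability at least $0.93$. By Chebyshev's
inequality, $\Pr(M_e[W/w])\ge1-7/R=1-\varepsilon$. The context
$\letin{w=W}{[-]}$ gives the lower bound.

\emph{If $e$ does not halt.} Let $W:U$ be any closed value. Evaluating $W\,{*}$
gives countably many pairs $\tup{V_1,V_2}$ with states $\rho$ whose traces sum
to at most $1$. By typing, $V_1$ and $V_2$ hold disjoint finite sets of qubits.

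The computation $\kw{dec}(V_1\,\kw{coin}_x)$ acts only on the qubits of $V_1$
and on fresh ones, and it does not depend on $y$. It therefore defines positive
operators $A^x_a$ on those qubits with $\sum_aA^x_a\le I$. The same holds for
$V_2$. Completing these families to POVMs can only increase the probability of
winning. So a round is won with probability at most $0.51$. Chebyshev's
inequality gives
\begin{equation}\label{eq:sound}
 \Pr(M_e[W/w])\le\frac1{4R\,(0.19)^2}\le\varepsilon
 \qquad\text{for every closed value }W:U .
\end{equation}

Now let $C$ be any context; it may reach its hole many times. Treat the hole as
a formal term $\Box\,w$, with the rule $(\Box\,W,K)\to(*,K)$. A halting path
$\pi$ of this machine has a weight $q_\pi$ and meets closed values
$W_1,\dots,W_{l(\pi)}$ at the hole. Let $W_i'$ be $W_i$ with its own holes filled
by $M_e$. A closed term of type $1$ touches no existing qubit and can only return
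$*$. Therefore, by~\eqref{eq:sound},
\[
 \Pr(C[M_e])=\sum_\pi q_\pi\prod_{i\le l(\pi)}\Pr(M_e[W_i'/w])
 \le\sum_\pi q_\pi\,\varepsilon^{l(\pi)}=\Pr(C[N]).
\]
Thus $M_e\lesssim N$ exactly when $e$ does not halt, and the set of such $e$ is
not recursively enumerable.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and Future Work}

A single token suffices for higher-order quantum computation with entanglement,
provided it carries closures. Naturality in the closures of the environment
forces exactly the behaviour that programs can have. This yields inequational
full abstraction and universality.

Our order is defined by testing, whereas the matrix models describe equality
explicitly. By \S\ref{sec:undec}, no inequationally fully abstract model has a
recursively enumerable order on the denotations of finitary terms, and no
effective proof system is sound and complete for $\lesssim$. We have not
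determined at which smaller types the order is decidable, nor whether the
homsets of the model are chain-complete.

\appendix
\section{Proof of Lemma~\ref{lem:synth}}\label{app:synth}

We use two published results. Giles and Selinger~\cite{GS13} proved that a
unitary on $n$ qubits with entries in $\mathbb Z[1/\sqrt2,i]$ is implemented
exactly by a Clifford+$T$ circuit, with ancillas that begin and end in
$|0\rangle$. Siegel~\cite{Sie21} proved that a totally positive element of a
number field is a sum of four squares in that field.

\medskip\noindent\emph{Step 1: finite complete measurements.} Let
$V_1,\dots,V_r$ be matrices over $\KK$ between qubit registers, with
$\sum_lV_l^\dagger V_l=I$. We implement this measurement exactly by the
repeat-until-success method (cf.~\cite{PS14}).

Choose an integer $a>0$ such that every $aV_l$ is over
$\mathbb Z[e^{i\pi/4}]$. Choose integers $b\ge0$ and $a_1,\dots,a_4$ with
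$4^b=a^2+a_1^2+\dots+a_4^2$. Stack the matrices $2^{-b}aV_l$ and $2^{-b}a_jI$,
padding with zero rows so that the leading qubits name the block. This is an
isometry over $\mathbb Z[1/\sqrt2,i]$. Add zero columns to obtain a square
partial isometry $W$. Then
\[
 \begin{pmatrix}I-W^\dagger W&W^\dagger\\ W&I-WW^\dagger\end{pmatrix}
\]
is a unitary over the same ring, and it applies the isometry to an input padded
with qubits in state $|0\rangle$. A circuit for it can be found by search.

Run the circuit, measure the name of the block, and remove the padding. With
probability $a^2/4^b$, independent of the state, the desired measurement has been
made. Otherwise a scalar multiple of the identity has been applied, and we
repeat. Summing the geometric series gives exactly
$\rho\mapsto V_l\rho V_l^\dagger$ on outcome $l$.

\medskip\noindent\emph{Step 2: controlling the Galois conjugate.} Let $c$ be
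effective. A program can read the classical part $x$ of its input without
disturbing the qubits. It thus obtains a computable sequence $(y_j,E_j)$ with
$\sum_jE_j^\dagger E_j\le I$, using zero matrices where $x_j\ne x$.

Let $(-)^\bullet$ be the automorphism of $\KK$ that fixes $i$ and negates
$\sqrt2$. It commutes with complex conjugation. The pairs $(z,z^\bullet)$ with
$z\in\mathbb Q(\sqrt2)$ are dense in $\mathbb R^2$. So for $m=0,1,\dots$ we can
find by search $z_{j,m}\in\mathbb Q(\sqrt2)$ such that
\[
 \tfrac12r_{j,m}<z_{j,m}^2<r_{j,m},\qquad
 (z_{j,m}^\bullet)^2\,\tr(E_j^{\bullet\dagger}E_j^\bullet)\le2^{-j-m-2},
\]
where $r_{j,m}=1-\sum_{l<m}z_{j,l}^2$. Then $\sum_mz_{j,m}^2=1$. Replace each
$E_j$ by the family $(z_{j,m}E_j)_m$ and renumber. The arrow $c$ is unchanged,
and now also $\sum_jE_j^{\bullet\dagger}E_j^\bullet\le I$.

\medskip\noindent\emph{Step 3: one operator at a time.} Put
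$P_j=I-\sum_{l<j}E_l^\dagger E_l$. Both $P_j$ and $P_j^\bullet$ are positive
semidefinite. Diagonalize $P_j$ by a congruence over $\KK$. The diagonal entries
$d$ lie in $\mathbb Q(\sqrt2)$ and satisfy $d,d^\bullet\ge0$, so they are sums of
squares. Hence we can compute $R_j$ over $\KK$ with $P_j=R_j^\dagger R_j$. We take
$R_0=I$ and pad each $R_j$ so that its number of rows is a power of two.

The Moore--Penrose inverse $R_j^+$ is over $\KK$. Since
$R_j^\dagger R_j=E_j^\dagger E_j+R_{j+1}^\dagger R_{j+1}$, the three matrices
\[
 V_1=E_jR_j^+,\qquad V_2=R_{j+1}R_j^+,\qquad V_3=I-R_jR_j^+
\]
form a complete measurement. The kernel of $R_j$ is contained in those of $E_j$
and $R_{j+1}$, so
\[
 V_1R_j=E_j,\qquad V_2R_j=R_{j+1},\qquad V_3R_j=0 .
\]

At stage $j$ the program performs this measurement by Step~1. On the first
outcome it returns $y_j$ with the resulting qubits. On the second it goes to
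stage $j+1$. By induction it reaches stage $j$ in the unnormalized state
$R_j\rho R_j^\dagger$, the third outcome never occurs, and it returns from that
stage in the state $E_j\rho E_j^\dagger$. So it computes $c$.

The classical control consists of partial recursive functions, and the quantum
operations apply primitives of $\Sigma_0$ to chosen members of a list. The
program is therefore a $\Sigma_0$-term. \qed

\end{document}
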